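\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Hilb}{\mathbf{Hilb}^{n}_{p(t)}}
\newcommand{\HilbF}{\underline{\mathbf{Hilb}}^{n}_{p(t)}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\GrF}{\underline{\mathbf{Gr}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
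\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Hyperplane sections and the equations of the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brachat, Lella, Mourrain and Roggero proved that, in characteristic zero, the
Hilbert scheme $\Hilb$ exists as a closed subscheme of a Grassmannian, defined
by explicit equations of degree at most $\deg p(t)+2$ in the Pl\"ucker
coordinates. We give a short proof of their theorem, for the same embedding and
the same equations, over any infinite field.

Generic initial ideals, Borel-fixed ideals, marked bases and Macaulay's bound
are replaced by a dimension count along a general flag of linear subspaces. We
quote only the facts that define the map to the Grassmannian, namely Gotzmann's
Regularity Theorem and base change for cohomology.
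\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck's Hilbert scheme $\Hilb$ classifies the flat families of closed
subschemes of $\PP^n$ with Hilbert polynomial $p(t)$ \cite{Gro}. If $r$ is at
least the Gotzmann number of $p(t)$, such a family is determined by the forms of
degree $r$ vanishing on it, hence by a point of a Grassmannian. One then wants
to show that these points form a closed subscheme, and to find its equations.

Building on work of Gotzmann \cite{Got}, Iarrobino and Kleiman \cite{IK} gave
determinantal equations of high degree. Haiman and Sturmfels \cite{HS} confirmed
Bayer's conjecture that certain equations of degree $n+1$ suffice. Brachat,
Lella, Mourrain and Roggero constructed an ideal $\fH$ generated in degree at
most $d+2$, where $d=\deg p(t)$, and proved that it defines $\Hilb$ when the
characteristic is zero and $r$ is the Gotzmann number
\cite[Theorems 4.9 and 6.5]{BLMR}. Their proof covers the Grassmannian by
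translates of charts attached to Borel-fixed ideals. It depends on generic
initial ideals, Macaulay's bound, the combinatorics of strongly stable ideals and
the theory of marked bases over rings \cite{LR}.

That method was later extended to Quot schemes in any characteristic
\cite{ABRS}. In another direction, Evain and Roggero \cite{ER} used Gotzmann's
description of $\Hilb$ and a space of quiver representations to find equations
of degrees $1$ and $2$. Their result needs $r$ to be strictly larger than the
Gotzmann number, so it does not cover the embedding of \cite{BLMR}.

\medskip

Here we prove the theorem of \cite{BLMR}, existence included, by linear algebra
over a local ring. Let $L$ be a point of the Grassmannian, $I$ the ideal it
generates, and $q(r+1)$ the rank that $I_{r+1}$ ought to have. In general
coordinates, the restrictions of $L$ to the subspaces $x_0=\dots=x_{i-1}=0$ are
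large enough to provide $q(r+1)$ independent products $x_ib$ with $b\in L$. The
equations involve only the products with $i\leq d$, which accounts for their
degree, but they force the whole collection to generate $I_{r+1}$. An induction
on the degree then shows that $I$ defines a flat family with Hilbert polynomial
$p(t)$.

The equations, their expression by extensors, and the idea of working inside the
ideal $(x_0,\dots,x_d)$ are due to \cite{BLMR}. The other tools are classical,
and we prove each in the form needed. Lemma~\ref{lem:green} is Green's
hyperplane restriction theorem \cite{Green}. Its proof uses Green's exact
sequence, with a telescoping sum in place of the usual double induction on
Macaulay representations (compare \cite{Cav}). Green himself applied the theorem
to the results of Macaulay and Gotzmann, and it is applied to equations of
Hilbert schemes in \cite{ER}, together with a density argument like ours.
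Lemmas~\ref{lem:triangular} and~\ref{lem:propagation} are versions over a ring
of Cartan's test for involutivity and of the regularity criterion of Bayer and
Stillman (see \cite{BS,Seiler}). They yield a form of Gotzmann's Persistence
Theorem for families \cite{Got,IK}. Our contribution is to show that these few
facts, together with Lemma~\ref{lem:quotient}, suffice to treat the ideal $\fH$.

\medskip

Sections~\ref{sec:notation} and~\ref{sec:functors} fix the setting and state
what we quote. In Section~\ref{sec:general} we choose coordinates, and in
Section~\ref{sec:rep} we prove representability (Theorem~\ref{th:rep}).
Section~\ref{sec:extensors} deals with extensors. In
Section~\ref{sec:equations} we define $\fH$ and prove the main result
(Theorem~\ref{th:main}). Section~\ref{sec:example} gives an example.

\section{Notation}\label{sec:notation}

Let $k$ be an infinite field, $k_0\subseteq k$ an infinite subfield, and
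$G=\GL_{n+1}(k_0)$. In \cite{BLMR} one has $k_0=\QQ$. All $k$-algebras $A$ are
noetherian, and $\langle\,\cdot\,\rangle$ denotes the span over $A$. The group
$G$ acts on $A[x]=A[x_0,\dots,x_n]$ by changes of coordinates. We put
\[
\fa_i=(x_0,\dots,x_{i-1}),\qquad 0\leq i\leq n+1 .
\]
Thus $\fa_0=0$, and for $i\leq n$ the variable $x_i$ is a non-zerodivisor on
$A[x]/\fa_i=A[x_i,\dots,x_n]$.

When $A$ is local, $K$ denotes its residue field. Elements $b_1,\dots,b_m$ of a
finite free $A$-module that become linearly independent over $K$ are part of a
basis, so that
\begin{equation}\label{eq:wedge}
b_1\wedge\dots\wedge b_m\wedge w=0
\quad\Longleftrightarrow\quad w\in\langle b_1,\dots,b_m\rangle .
\end{equation}
Exterior products of forms of degree $t$ are always taken in $\bigwedge A[x]_t$.

For a polynomial $P$ let $\nabla P(t)=P(t)-P(t-1)$. If $\deg P\leq n$, summing
the identities $\nabla^iP(t)=\nabla^iP(t+1)-\nabla^{i+1}P(t+1)$ gives
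\begin{equation}\label{eq:telescope}
\sum_{i=j}^n\nabla^iP(t)=\nabla^jP(t+1).
\end{equation}
For $s\geq0$ let $\cP_s$ be the set of polynomials
\begin{equation}\label{eq:gotzmann}
P(t)=\sum_{j=1}^{e}\binom{t+a_j-j+1}{a_j},\qquad
0\leq e\leq s,\quad n\geq a_1\geq\dots\geq a_e\geq0 .
\end{equation}
The operator $\nabla$ deletes the summands with $a_j=0$ and lowers the other
$a_j$ by one. Hence $\nabla\cP_s\subseteq\cP_s$.

Let $p(t)$ be the Hilbert polynomial of a non-empty closed subscheme of $\PP^n$,
and $d$ its degree. We assume $d<n$, since for $d=n$ the subscheme is $\PP^n$,
the Grassmannian is a point and there are no equations. The polynomial $p(t)$
has a unique expression \eqref{eq:gotzmann}, whose length $e$ is its
\emph{Gotzmann number} (\cite{Got}, \cite[Theorem 4.3.2]{BH}). We fix any
$r\geq e$, so that $p\in\cP_r$, and set
\[
q(t)=\binom{n+t}{n}-p(t),\qquad
q'=\dim k[x_{d+1},\dots,x_n]_{r+1},\qquad q''=q(r+1)-q',
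\]
\[
q_i=\nabla^iq(r)=\dim k[x_i,\dots,x_n]_r-\nabla^ip(r),\qquad 0\leq i\leq n .
\]
The $j$-th summand of $p$ contributes to $\nabla^ip(r)$ at most the number of
monomials of degree $r-j+1$ in $n-i$ variables, while $\dim k[x_i,\dots,x_n]_r$
is the number of those of degree at most $r$. Therefore $q_i\geq0$. By
\eqref{eq:telescope},
\begin{equation}\label{eq:sums}
q_0+\dots+q_n=q(r+1),\qquad q_0+\dots+q_d=q''.
\end{equation}

\section{The map to the Grassmannian}\label{sec:functors}

The Hilbert and Grassmann functors are Zariski sheaves, so we evaluate them only
on $k$-algebras. The set $\HilbF(A)$ consists of the closed subschemes
$X\subseteq\PP^n_A$ that are flat over $A$ and whose fibers have Hilbert
polynomial $p(t)$. The set $\GrF(A)$ consists of the submodules
$L\subseteq A[x]_r$ such that $A[x]_r/L$ is locally free of rank $p(r)$. The
second functor is represented by a Grassmannian $\Gr$.

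The following standard statement is Gotzmann's Regularity Theorem
\cite[Satz (2.9)]{Got} combined with cohomology and base change; see
\cite{IK,Nit}. It is also the starting point of \cite{BLMR}.

\begin{theorem}\label{th:regularity}
Let $X\in\HilbF(A)$ and $t\geq r$, and put
$L_t(X)=H^0(\mathscr I_X(t))\subseteq A[x]_t$. Then $L_t(X)$ generates the sheaf
$\mathscr I_X(t)$, its formation commutes with base change, and $A[x]_t/L_t(X)$
is locally free of rank $p(t)$.
\end{theorem}

Thus $X\mapsto L_r(X)$ identifies $\HilbF$ with a $G$-stable subfunctor of
$\GrF$. A module $L\in\GrF(A)$ lies in this subfunctor exactly when
$X_L=\Proj A[x]/(L)$ is flat with Hilbert polynomial $p(t)$. Indeed, in that
case the inclusion $L\subseteq L_r(X_L)$ is an equality, because both quotients
are locally free of rank $p(r)$. In particular, membership can be tested over
the local rings of $A$.

\section{General coordinates}\label{sec:general}

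\begin{lemma}[Green]\label{lem:green}
Let $K$ be an infinite field, $R$ a graded quotient of $K[x]$ (possibly zero),
and $P\in\cP_s$. If $\dim R_s\leq P(s)$, then for every $i$ and general linear
forms $\ell_1,\dots,\ell_i\in K[x]_1$,
\[
\dim\bigl(R/(\ell_1,\dots,\ell_i)\bigr)_s\leq\nabla^iP(s).
\]
\end{lemma}

\begin{proof}
Let $c_i$ be the minimum of the left-hand side over all $i$-tuples of linear
forms. It is attained on a dense open set. We use induction on $s$. If $s=0$,
then $P=0$ and $R=0$. Let $s\geq1$. It suffices to prove
$c_1\leq\nabla P(s)$, as we can then repeat the argument with $R/(\ell_1)$ and
$\nabla P$. Suppose that $c_1>\nabla P(s)$.

Obtain $Q\in\cP_{s-1}$ from $P$ by deleting the $s$-th summand, if there is one.
That summand has the values $1$ at $t=s-1$ and $a_s+1$ at $t=s$. Hence
\[
P(s-1)-1\leq Q(s-1),\qquad \nabla Q(s)\leq\nabla P(s).
\]
Let $y$ be the first entry of a general $(n+1)$-tuple of linear forms. For each
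$i\leq n$ we have $\dim(R/(y,\ell))_s=c_{i+1}$ for some, hence for a general,
$i$-tuple $\ell$. The ring $R'=R/(0:y)$ satisfies
\[
\dim R'_{s-1}=c_0-c_1\leq P(s)-\nabla P(s)-1\leq Q(s-1),
\]
so the inductive hypothesis applies to $R'$ and $Q$. For a general $i$-tuple
$\ell$, the exact sequence
\[
\bigl(R'/(\ell)\bigr)_{s-1}\xrightarrow{\ y\ }\bigl(R/(\ell)\bigr)_s
\longrightarrow\bigl(R/(y,\ell)\bigr)_s\longrightarrow0
\]
therefore gives $c_i-c_{i+1}\leq\nabla^iQ(s-1)$. Sum over $i=1,\dots,n$. Since
$c_{n+1}=0$, formula \eqref{eq:telescope} yields
$c_1\leq\nabla Q(s)\leq\nabla P(s)$, a contradiction.
\end{proof}

\begin{definition}
Let $A$ be local. A module $L\in\GrF(A)$ is \emph{well placed} if, for each
$i=0,\dots,n$, it contains a set $B_i$ of $q_i$ elements whose images in
$K[x_i,\dots,x_n]$ are linearly independent.
\end{definition}

\begin{corollary}\label{cor:dense}
Let $A$ be local and $L\in\GrF(A)$. The elements $g\in G$ for which $gL$ is well
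placed form a Zariski dense subset of $\GL_{n+1}(K)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:green} to $R=(A[x]/(L))\otimes_AK$, $P=p$, $s=r$ and the
forms $g^{-1}x_0,\dots,g^{-1}x_{i-1}$. The required inequalities hold for $g$ in
a dense open subset of $\GL_{n+1}(K)$. Moreover $G$ is dense in $\GL_{n+1}(K)$,
because $k_0$ is infinite.
\end{proof}

\section{Representability}\label{sec:rep}

\begin{lemma}\label{lem:triangular}
Let $A$ be local and let $L\in\GrF(A)$ be well placed, with sets
$B_0,\dots,B_n$.
\begin{enumerate}[(i)]
\item If $f_j\in\langle B_j\rangle$ and $x_0f_0+\dots+x_nf_n\in\fa_i$, then
$f_j=0$ for all $j\geq i$.
\item The $q(r+1)$ products $x_jb$, with $0\leq j\leq n$ and $b\in B_j$, are
linearly independent in $K[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $B_j$ is part of a basis of $A[x_j,\dots,x_n]_r$, so
$\langle B_j\rangle\cap\fa_j=0$. If the largest $j$ with $f_j\neq0$ were at
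least $i$, we would have $x_jf_j\in\fa_j$, hence $f_j\in\fa_j$ and $f_j=0$. This
proves (i). The same argument over $K$, with $i=0$, proves (ii).
\end{proof}

\begin{lemma}\label{lem:propagation}
Let $I\subseteq A[x]$ be an ideal generated by forms of degree $r$, and put
$M^i=A[x]/(I+\fa_i)$. If the condition
\begin{equation}\label{eq:star}
I_{t+1}\cap\fa_i=x_0I_t+\dots+x_{i-1}I_t\qquad\text{for all }0\leq i\leq n+1
\end{equation}
holds for $t=r$, then it holds for all $t\geq r$, and the sequences
\begin{equation}\label{eq:exact}
0\longrightarrow M^i_t\xrightarrow{\ x_i\ }M^i_{t+1}\longrightarrow
M^{i+1}_{t+1}\longrightarrow0\qquad(0\leq i\leq n,\ t\geq r)
\end{equation}
are exact.
\end{lemma}

\begin{proof}
Let $t>r$ and $0\neq f\in I_{t+1}\cap\fa_i$. Write $f=x_0f_0+\dots+x_jf_j$ with
$f_0,\dots,f_j\in I_t$ and $j$ minimal. Suppose $j\geq i$. Then
$x_jf_j\in\fa_j$, so by induction on $t$ we have
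$f_j\in I_t\cap\fa_j=\sum_{l<j}x_lI_{t-1}$. Hence $x_jf_j\in\sum_{l<j}x_lI_t$,
against the minimality of $j$. This proves \eqref{eq:star}.

In \eqref{eq:exact} only injectivity needs proof. Let $f\in A[x]_t$ satisfy
$x_if\equiv h\pmod{\fa_i}$ with $h\in I_{t+1}$. Then $h\in\fa_{i+1}$, so
\eqref{eq:star} gives $h\equiv x_ih'\pmod{\fa_i}$ with $h'\in I_t$. Thus
$f\equiv h'\pmod{\fa_i}$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $A$ be local, $L\in\GrF(A)$ and $I=(L)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $L\in\HilbF(A)$;
\item every exterior product of $q(r+1)+1$ elements of $I_{r+1}$ is zero;
\item the $A$-module $I_{r+1}$ can be generated by $q(r+1)$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
The conditions are $G$-invariant, so by Corollary~\ref{cor:dense} we may assume
that $L$ is well placed. If $L=L_r(X)$, then $I_{r+1}$ lies in $L_{r+1}(X)$,
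which is free of rank $q(r+1)$. So (i) implies (ii). By
Lemma~\ref{lem:triangular}(ii) and \eqref{eq:wedge}, (ii) implies (iii).

Assume (iii). The products of Lemma~\ref{lem:triangular}(ii) are independent in
$I_{r+1}\otimes_AK$, which has dimension at most $q(r+1)$. By Nakayama's lemma
they generate $I_{r+1}$. Lemma~\ref{lem:triangular}(i) now gives
\[
I_{r+1}\cap\fa_i=x_0\langle B_0\rangle+\dots+x_{i-1}\langle B_{i-1}\rangle
\qquad(0\leq i\leq n+1).
\]
In particular \eqref{eq:star} holds for $t=r$. Moreover, for $i\leq n$ the
inclusion $x_iL\subseteq I_{r+1}\cap\fa_{i+1}$ shows that $L$ and
$\langle B_i\rangle$ have the same image modulo $\fa_i$. Hence $M^i_r$ is free
of rank $\nabla^ip(r)$.

We also have $M^{n+1}_t=0$ for $t\geq r$, and $\nabla^{n+1}p=0$. By induction on
$t\geq r$ and descending induction on $i$, the sequences \eqref{eq:exact} show
that $M^i_{t+1}$ is free of rank
\[
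\nabla^ip(t)+\nabla^{i+1}p(t+1)=\nabla^ip(t+1).
\]
Taking $i=0$, we find that $(A[x]/I)_t$ is free of rank $p(t)$ for all
$t\geq r$. Thus $X_L$ is flat with Hilbert polynomial $p(t)$.
\end{proof}

\begin{theorem}\label{th:rep}
The functor $\HilbF$ is represented by a closed subscheme $\Hilb$ of $\Gr$.
\end{theorem}

\begin{proof}
Let $\mathscr L$ be the tautological subbundle on $\Gr$. By condition (ii)
above, the required subscheme is the zero scheme of the $(q(r+1)+1)$-th exterior
power of the multiplication map
$k[x]_1\otimes\mathscr L\to k[x]_{r+1}\otimes\mathcal O_{\Gr}$.
\end{proof}

\section{Extensors}\label{sec:extensors}

List the monomials of degree $r$ in any order. For a set $\cH$ of such
monomials, let $[\cH]$ be their exterior product in that order. The Pl\"ucker
coordinates $\Delta_\cI$ are indexed by the sets $\cI$ of $p(r)$ monomials, and
$k[\Delta]$ denotes the homogeneous coordinate ring of $\Gr$. If $A$ is local
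and $L\in\GrF(A)$, then $\Delta_\cI(L)=\varphi([\cI])$, where
\[
\varphi\colon{\textstyle\bigwedge^{p(r)}}A[x]_r\longrightarrow
{\textstyle\bigwedge^{p(r)}}(A[x]_r/L)\simeq A
\]
is well defined up to a unit.

For $m\geq1$ and a set $\cK$ of $p(r)+m$ monomials, put
\[
\delta_\cK=\sum_{\cH\subseteq\cK,\ |\cH|=m}
\varepsilon^\cK_\cH\,\Delta_{\cK\setminus\cH}\,[\cH]
\ \in\ k[\Delta]\otimes{\textstyle\bigwedge^m}k[x]_r ,
\]
with signs given by $[\cH]\wedge[\cK\setminus\cH]=\varepsilon^\cK_\cH[\cK]$.
These elements are linear in $\Delta$. The next lemma is the part of
\cite[Theorem 5.9]{BLMR} that we need.

\begin{lemma}\label{lem:extensors}
Let $A$ be local and $L\in\GrF(A)$. The values $\delta_\cK(L)$, for
$|\cK|=p(r)+m$, lie in $\bigwedge^mL$ and generate it.
\end{lemma}

\begin{proof}
Contraction with $\varphi$ is a linear map
$\bigwedge^{p(r)+m}A[x]_r\to\bigwedge^mA[x]_r$ sending $[\cK]$ to
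$\delta_\cK(L)$. We compute its image in a different basis. Extend a basis
$(b_j)$ of $L$ by vectors $c_1,\dots,c_{p(r)}$ to a basis of $A[x]_r$. The
contraction sends
$b_{j_1}\wedge\dots\wedge b_{j_m}\wedge c_1\wedge\dots\wedge c_{p(r)}$ to a unit
times $b_{j_1}\wedge\dots\wedge b_{j_m}$, and it kills the remaining basis
vectors. So its image is $\bigwedge^mL$.
\end{proof}

\section{Equations}\label{sec:equations}

Write $\fa=\fa_{d+1}=(x_0,\dots,x_d)$. The expression $x_i\delta_\cK$ is
obtained from $\delta_\cK$ by multiplying every factor of every $[\cH]$ by
$x_i$. The following are the equations (6.1) and (6.2) of \cite{BLMR}.

\begin{definition}
Let $\Omega^{(m)}$ be the set of products
\[
\bigwedge_{0\leq i\leq d,\ m_i>0}x_i\delta_{\cK_i},\qquad
m_i\geq0,\quad m_0+\dots+m_d=m,\quad|\cK_i|=p(r)+m_i .
\]
Let $\cW$ be the set of expressions
$x_j\delta_{\cI\cup\{u\}}\pm x_l\delta_{\cI\cup\{v\}}$ such that
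\begin{itemize}
\item $|\cI|=p(r)$, and $u,v\notin\cI$ are distinct monomials with $x_ju=x_lv$;
\item the sign makes the terms $\Delta_\cI x_ju$ and $\Delta_\cI x_lv$ cancel;
\item all the remaining monomials in $x$ belong to $\fa$.
\end{itemize}
Let $\fh\subseteq k[\Delta]$ be the set of coefficients, in the monomial basis
of $\bigwedge^{q''+1}k[x]_{r+1}$, of the elements of $\Omega^{(q''+1)}$ and of
the products $\omega\wedge w$ with $\omega\in\Omega^{(q'')}$ and $w\in\cW$.
Finally, let $\fH$ be the ideal generated by the $G$-translates of $\fh$.
\end{definition}

Let $A$ be local, $L\in\GrF(A)$ and $I=(L)$. Put
\[
U=x_0L+\dots+x_dL,\qquad
W=U+\langle w(L)\mid w\in\cW\rangle\ \subseteq\ I_{r+1}\cap\fa .
\]
By Lemma~\ref{lem:extensors} and multilinearity, the values of $\Omega^{(m)}$ at
$L$ span the same module as the exterior products of $m$ elements of $U$.
Therefore
\begin{equation}\label{eq:meaning}
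\fh\text{ vanishes at }L\quad\Longleftrightarrow\quad
b_1\wedge\dots\wedge b_{q''}\wedge w=0\ \text{ for all }
b_1,\dots,b_{q''}\in U,\ w\in W .
\end{equation}
If $L$ is well placed, then $\nabla^{d+1}p=0$ and Nakayama's lemma give
\begin{equation}\label{eq:onto}
A[x]_r=L+(\fa\cap A[x]_r).
\end{equation}

\begin{lemma}\label{lem:quotient}
If $L$ is well placed, then $I_{r+1}/W$ can be generated by $q'$ elements.
\end{lemma}

\begin{proof}
By \eqref{eq:onto}, some set $\cI\subseteq\fa$ of monomials is a basis of
$A[x]_r/L$. Normalize $\Delta_\cI(L)=1$. For each monomial $u\notin\cI$ of
degree $r$, let $f_u=\pm\delta_{\cI\cup\{u\}}(L)\in L$, with the sign for which
$f_u-u\in\langle\cI\rangle$. The $f_u$ generate $L$, so the products $x_jf_u$
with $j>d$ generate $I_{r+1}/W$.

Suppose that $u\in\fa$. Choose $v\in\cK=\cI\cup\{u\}$ with the largest exponent
of $x_j$. Since $\cK\subseteq\fa$, some $x_l$ with $l\leq d$ divides $v$. By the
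choice of $v$, the monomial $v'=x_jv/x_l$ is not in $\cK$. Hence, for a suitable
sign,
\[
x_j\delta_\cK\pm x_l\delta_{(\cK\setminus\{v\})\cup\{v'\}}\in\cW .
\]
The value of the second summand lies in $U$, so $x_jf_u\in W$.

Suppose that $u\notin\fa$. Then $x_ju$ is one of the $q'$ monomials of degree
$r+1$ in $x_{d+1},\dots,x_n$. If $x_ju=x_lv$ with $v\neq u$, then $v\notin\fa$,
and $x_jf_u-x_lf_v$ is up to sign the value of an element of $\cW$. So the class
of $x_jf_u$ modulo $W$ depends only on the monomial $x_ju$.
\end{proof}

\begin{proposition}\label{prop:local}
If $L$ is well placed, then $\fh$ vanishes at $L$ if and only if
$L\in\HilbF(A)$.
\end{proposition}

\begin{proof}
Suppose that $\fh$ vanishes at $L$. By \eqref{eq:sums} and
Lemma~\ref{lem:triangular}(ii), the products $x_ib$ with $i\leq d$ and
$b\in B_i$ are $q''$ elements of $U$ that are independent over $K$. By
\eqref{eq:meaning} and \eqref{eq:wedge}, they generate $W$. By
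Lemma~\ref{lem:quotient}, the module $I_{r+1}$ is then generated by
$q''+q'=q(r+1)$ elements, and Proposition~\ref{prop:criterion} gives
$L\in\HilbF(A)$.

Conversely, let $L=L_r(X)$. The module $L_{r+1}(X)$ is free of rank $q(r+1)$ and
contains $I_{r+1}$. By \eqref{eq:onto} it maps onto
$A[x_{d+1},\dots,x_n]_{r+1}$, which is free of rank $q'$. The kernel
$L_{r+1}(X)\cap\fa$ is therefore free of rank $q''$. It contains $W$, so the
products in \eqref{eq:meaning} are zero.
\end{proof}

\begin{theorem}\label{th:main}
The ideal $\fH\subseteq k[\Delta]$ is generated by forms of degree at most
$d+2$, and the closed subscheme of $\Gr$ that it defines is $\Hilb$.
\end{theorem}

\begin{proof}
Each element of $\fh$ is a coefficient of a product of at most $d+2$ factors
that are linear in $\Delta$, and $G$ acts linearly on the Pl\"ucker coordinates.
This gives the bound on the degree.

It remains to show that, for $A$ local and $L\in\GrF(A)$, we have
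$L\in\HilbF(A)$ if and only if $\fh$ vanishes at $gL$ for all $g\in G$. Let
$D\subseteq G$ be the set of those $g$ for which $gL$ is well placed. It is
dense in $\GL_{n+1}(K)$ by Corollary~\ref{cor:dense}.

If $\fh$ vanishes at every $gL$, choose $g\in D$. By
Proposition~\ref{prop:local}, $gL$ lies in $\HilbF(A)$, and hence so does $L$.

Conversely, let $L\in\HilbF(A)$ and $h\in\fh$. The Pl\"ucker coordinates of $gL$
are given by $\varphi\circ\bigwedge^{p(r)}g^{-1}$, so $h(gL)$ is a polynomial in
the entries of $g^{-1}$ with coefficients in $A$. By
Proposition~\ref{prop:local} it vanishes for $g\in D$. Its components in a
$k$-basis of $A$ are polynomials over $k$ that vanish on a dense subset of
$\GL_{n+1}(K)$, so they are zero. Thus $h(gL)=0$ for all $g\in G$.
\end{proof}

Taking $k_0=\QQ$ and $r$ equal to the Gotzmann number, we obtain
\cite[Theorem 6.5]{BLMR}.

\section{Example: two points in the plane}\label{sec:example}

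Let $n=2$ and $p(t)=r=2$. Then $d=0$, $(q_0,q_1,q_2)=(4,3,1)$ and $q'=q''=4$. A
module $L$ is well placed when it restricts onto all the quadrics of the line
$x_0=0$, and \eqref{eq:meaning} says that $W=x_0L$. Number the monomials
$x_2^2,\,x_2x_1,\,x_1^2,\,x_2x_0,\,x_1x_0,\,x_0^2$ from $1$ to $6$. The set
$\Omega^{(5)}$ is empty and $\Omega^{(4)}=\{x_0\delta_{123456}\}$. One element
of $\cW$ is
\[
w=x_2\delta_{256}-x_1\delta_{156}
=x_0\bigl(-\Delta_{26}\,x_2x_1+\Delta_{16}\,x_1^2
+\Delta_{25}\,x_2x_0-\Delta_{15}\,x_1x_0\bigr).
\]
Up to sign, one coefficient of $x_0\delta_{123456}\wedge w$ is
\[
\Delta_{26}^2-\Delta_{16}\Delta_{36}-\Delta_{25}\Delta_{46}
+\Delta_{15}\Delta_{56},
\]
which is among the quadrics listed in \cite[Section 7.1]{BLMR}.

\end{document}
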